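\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ra}{\rightarrow}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[The ramified trigonal construction]{The ramified trigonal construction and the fibres of the Prym map}
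\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ramified trigonal construction turns a double cover of a trigonal curve of genus $g$, branched at two points, into an \'etale double cover of a tetragonal curve with the same Prym variety. We show that the construction is injective and determine its image. For $g\ge 9$ we prove that the two covers always make up the whole fibre of Beauville's proper Prym map. This fails for $g=8$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\tC \stackrel{f}{\ra} C \stackrel{h}{\ra} \PP^1$ be a tower of smooth connected complex curves, where $C$ has genus $g\ge 3$, the map $h$ has degree $3$, and $f$ is a double cover branched at two points $p_1,p_2$. The liftings of the fibres of $h$ to $\tC$ form a curve $Y\subset \tC^{(3)}$. The involution $\iota$ of $\tC$ acts on $Y$, and the quotient $X$ carries a map $k$ of degree $4$ to $\PP^1$. The \emph{ramified trigonal construction} is the passage to the tower
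$$
Y \stackrel{\pi}{\ra} X \stackrel{k}{\ra} \PP^1 .
$$
Extending a theorem of Recillas \cite{r}, Lange and Ortega \cite[Theorem 1.1]{lo} showed the following. If $p_1,p_2$ lie in the same unramified fibre of $h$, the Prym variety $P(f)$ is a Jacobian. If they lie in different unramified fibres, then $\pi$ is an \'etale cover of smooth curves and $P(f)\simeq P(\pi)$ as principally polarized abelian varieties (ppav). In the second case they ask for the image and the degree of the map $f\mapsto\pi$.

In this paper we answer this question and prove a converse of their theorem: for $g\ge9$ no third double cover has the same Prym variety as $f$ and $\pi$.

We call the tower \emph{regular} if $h(p_1)\neq h(p_2)$ and no fibre of $h$ is of the form $p_i+2r$ with $r\in C$ (where $r=p_i$ is allowed). The second condition is necessary for $\pi$ to be \'etale, see Remark \ref{r:fixed}. Let $\cR b^{tr}_{g,reg}$ be the moduli space of regular towers. A fibre of $k$ is called \emph{even} if it is twice a divisor. Let $\cM^{tet}_{g+1,ev}$ be the moduli space of pairs $(X,k)$, where $X$ is a smooth non-hyperelliptic curve of genus $g+1$ and $k:X\ra\PP^1$ is a map of degree $4$ with exactly two even fibres, $2A_0$ and $2A_\infty$. Finally, let
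$$
\cP:\overline\cR_{g+1}\ra\cA_g
$$
be Beauville's proper extension of the Prym map to allowable double covers of stable curves \cite{b}. By identifying the two branch points of $f$, and also its two ramification points, one gets a cover $f':\tC'\ra C'$ in $\overline\cR_{g+1}$ with Prym variety $P(f)$. Our main result is the following (Theorem \ref{t:bij}, Corollary \ref{c:dim} and Theorems \ref{t:fibre} and \ref{t:eight}).

\begin{thm}\label{main}
\begin{enumerate}
\item[(a)] For $g\ge3$ the trigonal construction is a bijection
$$
\cR b^{tr}_{g,reg}\ra \cM^{tet}_{g+1,ev},
$$
and $\pi$ is the \'etale double cover defined by $\cO_X(A_0-A_\infty)$.
\item[(b)] For $g\ge 6$ and every regular tower, the singular locus of the theta divisor of $P(f)$ has dimension $g-5$.
\item[(c)] For $g\ge9$ and every regular tower,
$$
\cP^{-1}(P(f))=\{f',\pi\}.
$$
\item[(d)] The bound in {\rm (c)} is sharp: the statement is false for $g=8$.
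\end{enumerate}
\end{thm}

Part (c) is the main point. It makes no generality assumption on the regular tower, and no assumption on the competing cover. For smooth curves it reads as follows.

\begin{cor}
Let $g\ge9$ and let $f$ belong to a regular tower. Any double cover of smooth curves, \'etale or branched at two points, whose Prym variety is isomorphic to $P(f)$ as a ppav is isomorphic to $f$ or to $\pi$.
\end{cor}

Let us compare this with earlier work. Kanev and Lange \cite[Theorem 2]{kl} relate the abelian varieties of the two towers for any number of branch points and simple ramification, but do not study the fibres of the Prym map. The Prym map for covers with two branch points is generically injective for $g\ge6$ by Marcucci and Pirola \cite{mp}. This says nothing about the trigonal locus, and the map does have fibres of positive dimension \cite{no}. The result closest to (c) is due to Debarre \cite{de}: for an \'etale double cover of a sufficiently general tetragonal curve of genus at least $13$, the fibre of the Prym map is given by Donagi's tetragonal construction \cite{d}. The covers $\pi$ are special among tetragonal covers. They have two even fibres, and by (b) their theta divisors are singular in more than the expected dimension $g-6$.

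The idea of recovering a cover from the translations which move the stable singularities into the theta divisor is due to Welters \cite{w}, and Debarre used it for tetragonal curves. The difficulty here is that the stable singularities of an unknown, possibly reducible, cover could a priori form any divisor in the singular locus. We locate them by means of the rank of the tangent cones.

Section 2 contains the proof of (a). In Sections 3 and 4 we collect what we need about allowable covers and about liftings of linear systems. In Section 5 we describe the singularities of the theta divisor and deduce (b). Parts (c) and (d) are proved in Sections 6 and 7.

\section{Trigonal and tetragonal towers}

We write line bundles additively and denote the involution of every double cover by $\iota$. A cover of curves is \emph{primitive} if the extension of function fields has no proper intermediate field. Suppose $k:X\ra\PP^1$ is primitive of degree $4$, and $X$ has a map of degree $m\le3$ onto a curve of genus $\gamma$. The two maps then generate $\CC(X)$, and the Castelnuovo--Severi inequality gives
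\begin{equation}\label{e:cs}
g(X)\le m\gamma+3(m-1).
\end{equation}

\begin{lem}\label{l:prim}
Let $g(X)\ge4$ and let $k:X\ra\PP^1$ be of degree $4$ with exactly two even fibres. Then $k$ is primitive if and only if $X$ is not hyperelliptic.
\end{lem}

\begin{proof}
One implication follows from \eqref{e:cs}. If $k$ factors through a double cover $X_0\ra\PP^1$, each branch point of this cover gives an even fibre. So $X_0$ is rational and $X$ is hyperelliptic.
\end{proof}

For the moment $Y$ and $X$ denote the normalizations of the curves of the introduction. We shall see in Proposition \ref{p:iso} that this makes no difference for regular towers.

The monodromy of $h\circ f$ takes values in the symmetry group $G$ of a cube. The general fibres of $\tC$, $Y$ and $X$ over $\PP^1$ correspond to the six faces, the eight vertices and the four diagonals. The two inscribed tetrahedra define the orientation double cover $O\ra\PP^1$ of \cite[Section 2]{d}, together with a map $\psi:Y\ra O$ of degree $4$. The actions on diagonals and tetrahedra give an isomorphism
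$$
G\simeq \mathfrak S_4\times\{\pm1\}.
$$
By Riemann's existence theorem, giving the tower $\tC\ra C\ra\PP^1$ is therefore equivalent to giving the two covers $X\ra\PP^1$ and $O\ra\PP^1$, if disconnected curves are allowed. A vertex is determined by its diagonal and its tetrahedron, so $Y$ is the normalization of $X\times_{\PP^1}O$.

The ten conjugacy classes of $G$ give the following types of fibres. Here $p,p',p''$ are branch points of $f$, while $r,r',r''$ are not.
$$
\begin{array}{l|ccccc}
\text{fibre of } h & r+r'+r'' & 2r+r' & 3r & p+r+r' & 2p+r\\
\text{type of } k & (1,1,1,1) & (2,1,1) & (3,1) & (2,2) & (4)\\
O \text{ branched} & \text{no}&\text{no}&\text{no}&\text{yes}&\text{yes}\\
\hline
\text{fibre of } h & p+p'+p'' & 2r+p & 3p & r+p+p' & 2p+p'\\
\text{type of } k & (1,1,1,1) & (2,1,1) & (3,1) & (2,2) & (4)\\
O \text{ branched} & \text{yes}&\text{yes}&\text{yes}&\text{no}&\text{no}
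\end{array}
$$
The lower half arises from the upper half by multiplying with the central symmetry of the cube.

\begin{thm}\label{t:bij}
For $g\ge3$ the trigonal construction is a bijection $\cR b^{tr}_{g,reg}\ra \cM^{tet}_{g+1,ev}$. The cover $\pi$ is connected and \'etale, and is defined by $\cO_X(A_0-A_\infty)$.
\end{thm}

\begin{proof}
Leaving connectedness aside, a tower is regular if and only if all its fibres belong to the upper half of the table and exactly two of them belong to the last two columns. Equivalently, $k$ has exactly two even fibres and $O$ is branched exactly at their images. In particular $O$ is determined by $k$.

If $C$ is connected, the monodromy group of $k$ contains an element of order $3$. An even fibre provides a product of two disjoint transpositions. So the group contains $\mathfrak A_4$, which means that $X$ is connected and $k$ is primitive. Conversely, a primitive subgroup of $\mathfrak S_4$ contains $\mathfrak A_4$. Then $C$ is connected, and so is its ramified cover $\tC$.

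By the table, the ramification divisor of $k$ has degree $4$ more than that of $h$. The Hurwitz formula gives $g(X)=g(C)+1$, and Lemma \ref{l:prim} now yields the bijection.

Choose the coordinate $t$ on $\PP^1$ so that the even fibres lie over $0$ and $\infty$. Then $\CC(Y)=\CC(X)(\sqrt t)$ and $\divi(t)=2A_0-2A_\infty$. Since $k$ is primitive, $t$ is not a square in $\CC(X)$. This proves the last assertion.
\end{proof}

For a regular tower we have $O\simeq\PP^1$, and we put
$$
T=h^*\cO(1),\qquad N=k^*\cO(1),\qquad B=\psi^*\cO(1).
$$
Thus $\pi^*N=2B$. We need the theorem of Lange and Ortega in the following form. On the right hand side of \eqref{e:iso}, points of $Y$ are read as divisors on $\tC$.

\begin{prop}\label{p:iso}
For a regular tower the curve of liftings in $\tC^{(3)}$ is smooth. There is an isomorphism of ppav $P(\pi)\ra P(f)$ such that for all $y,y'\in Y$
\begin{equation}\label{e:iso}
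y-\iota y+y'-\iota y'\ \longmapsto\ y-\iota y'\ =\ y+y'-f^*T .
\end{equation}
\end{prop}

\begin{proof}
If $h$ is unramified over $h(p_1)$ and $h(p_2)$, this is \cite[Proposition 2.4 and Theorem 5.1]{lo}. Formula \eqref{e:iso} is the definition of the map in Step 1 of the proof given there.

In general, move $p_1$ and $p_2$ on $C$ into such a position. The curves of liftings form a flat family, since $f^{(3)}$ is finite and flat. So the special member is reduced of arithmetic genus $2g+1$. Its normalization is connected of genus $2g+1$ by Theorem \ref{t:bij}, hence it is smooth. The homomorphism \eqref{e:iso} exists throughout the family by the universal property of Prym varieties \cite[12.5.1]{bl}. Whether it is an isomorphism of ppav can be read off from the induced map on $H_1$, which is locally constant.
\end{proof}

\begin{rem}\label{r:fixed}
Let $q_i\in\tC$ be the point over $p_i$. If $p_i+2r$ is a fibre of $h$, then $q_i+f^*r$ is a fixed point of $\iota$ on the curve of liftings. So the hypothesis in \cite{lo} that the $p_i$ avoid the ramification locus of $h$ has to be read as saying that they avoid the ramified fibres.
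\end{rem}

\begin{rem}
For $g\ge5$ the cover $\pi$ alone determines the tower. Indeed, the monodromy group of $\psi$ contains $\mathfrak A_4$, so $\psi$ is primitive. Since $g(Y)>9$, it is the only map $Y\ra\PP^1$ of degree $4$ by the Castelnuovo--Severi inequality, and $k$ is its quotient by $\iota$. By \cite[Theorem 1.1 and Lemma 2.1]{cdgk}, $\pi$ lies in the locus of $\cR_{g+1}$ where the Prym-canonical system is base point free but not very ample, and this locus is irreducible of dimension $2g+3$. So the trigonal construction maps $\cR b^{tr}_{g,reg}$ injectively onto a dense subset of it.
\end{rem}

\section{Beauville's extension of the Prym map}

An allowable cover $\rho:\tD\ra D$ in $\overline\cR_{g+1}$ is of \emph{type $(*)$} if the fixed points of $\iota$ are exactly the nodes of $\tD$ and the branches at a node are not exchanged. Then $\tD$ is a stable curve of genus $2g+1$ and $\iota$ preserves each of its components. Both $\pi$ and $f'$ are of type $(*)$. We use the following results of \cite[Section 3, Theorem 5.4 and Section 6]{b}.

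\begin{enumerate}
\item[(B1)] If $\rho$ is not of type $(*)$, then $P(\rho)$ is a Jacobian or a product of ppav of lower dimension. In particular its theta divisor is singular in dimension at least $g-4$.
\item[(B2)] Let $\rho$ be of type $(*)$. The line bundles $L$ on $\tD$ with $\Nm L=\omega_D$ form two translates $P^+(\rho)$ and $P^-(\rho)$ of $P(\rho)$, on which $h^0(L)$ is even and odd respectively. Adding $p-\iota p$, for a smooth point $p$, exchanges them. The theta divisor of $\tD$ restricts to $2\Xi$ on $P^+(\rho)$, where
$$
\Xi=\{L\in P^+(\rho): h^0(L)>0\}
$$
defines the principal polarization.
\item[(B3)] For $\rho$ of type $(*)$, the classes $p-\iota p+q-\iota q$ with $p,q$ smooth points generate $P(\rho)$. Pull-back is an isogeny from $P(\rho)$ onto the product of the Prym varieties of the normalized components.
\item[(B4)] Every cover of type $(*)$ is the special member of a family of \'etale covers of smooth curves, whose Prym varieties form an abelian scheme.
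\end{enumerate}

In the rest of this section $\rho$ is of type $(*)$. Its \emph{stable locus} is
$$
\Sigma(\rho)=\{L\in P^+(\rho): h^0(L)\ge4\}.
$$
It is invariant under $L\mapsto\iota^*L=\omega_{\tD}-L$. For all smooth points $p,q$ we clearly have
\begin{equation}\label{e:welters}
\Sigma(\rho)+(p-\iota p+q-\iota q)\subset\Xi .
\end{equation}

\begin{lem}\label{l:exist}
If $g\ge6$, then $\Sigma(\rho)$ is non-empty of dimension at least $g-6$.
\end{lem}

\begin{proof}
For smooth $D$ this is Bertram's existence theorem \cite{be}. In a family as in (B4) the varieties $P^+$ form a proper family. So the general case follows from the semicontinuity of $h^0$ and of the dimension of fibres.
\end{proof}

The next lemma is Mumford's construction \cite{m1}, which applies to nodal curves as well.

\begin{lem}\label{l:pf}
Let $L_0\in\Xi$ and $h^0(L_0)=2m$. Near $L_0$ there is a skew-symmetric $2m\times2m$ matrix $a$ of holomorphic functions such that $a(L)$ has corank $h^0(L)$ and $\Pf(a)$ is an equation of $\Xi$. In particular $\Sigma(\rho)\subset\Sing\Xi$.
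\end{lem}

\begin{proof}
Let $\Delta$ be a reduced divisor of smooth points of $D$, of large degree on each component. The space $H^0(L(\rho^*\Delta)/L(-\rho^*\Delta))$ has dimension $4\deg\Delta$ and carries the non-degenerate quadratic form $s\mapsto\sum_{x\in\Delta}\Res_x(s\cdot\iota^*s)$. The subspaces $H^0(L/L(-\rho^*\Delta))$ and $H^0(L(\rho^*\Delta))$ are maximal isotropic, the latter by the residue theorem, and they meet in $H^0(L)$. These data vary holomorphically with $L$. The relative position of the two subspaces is then described near $L_0$ by a skew-symmetric matrix $a$ of size $2m$ with kernel $H^0(L)$. Its determinant is an equation of the restricted theta divisor of $\tD$, that is, of $2\Xi$.
\end{proof}

The \emph{rank} of a singular point of $\Xi$ is the rank of the quadratic term of a local equation. It depends only on the ppav, and not on the cover.

\begin{lem}\label{l:rank}
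If $L\in\Sigma(\rho)$ has rank at least $5$, then the sets $\Sigma(\rho)$ and $\Sing\Xi$ coincide near $L$.
\end{lem}

\begin{proof}
By Lemma \ref{l:pf} we have $h^0(L)=4$. So $a$ is a map to $\CC^6$, the Pfaffian is a non-degenerate quadratic form on $\CC^6$, and $\Sigma(\rho)=\{a=0\}$ near $L$. The assertion is clear if $da$ is surjective at $L$.

Otherwise the image of $da$ is a non-degenerate hyperplane. In suitable linear coordinates on $\CC^6$ the equation of $\Xi$ is then $\xi=a_1^2+\dots+a_6^2$, where $a_1,\dots,a_5$ are part of a system of local coordinates and $da_6$ vanishes at $L$. At a singular point, $\partial\xi/\partial a_i=0$ gives $a_i=-a_6\,\partial a_6/\partial a_i$ for $i\le5$. Hence
$$
0=\xi=a_6^2\Big(1+\sum_{i\le5}(\partial a_6/\partial a_i)^2\Big).
$$
The second factor is non-zero near $L$. So $a_6=0$, and then $a=0$.
\end{proof}

\section{Liftings of linear systems}

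In this section $\rho:\tD\ra D$ is a double cover of smooth connected curves, possibly ramified. A \emph{lifting} of an effective divisor $E$ on $D$ is an effective divisor $F$ with $\rho_*F=E$. The first part of the following lemma is Mumford's parity trick \cite{m1}.

\begin{lem}\label{l:dual}
\begin{enumerate}
\item[(i)] Let $\Nm M=K_D$, and suppose that $c\neq\iota c$ and that some section of $M$ does not vanish at $c$. Then $h^0(M-c+\iota c)=h^0(M)-1$.
\item[(ii)] Let $E$ be a reduced divisor containing no branch point, and let $\Nm Q=K_D-E$. Then $h^0(Q+F)=h^0(Q)$ for some lifting $F$ of $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $s\in H^0(M)$ with $s(c)\ne0$. If $s'\in H^0(M+\iota c)$ had a pole at $\iota c$, then $s\,\iota^*s'+s'\,\iota^*s$ would descend to a differential on $D$ with a single pole, of order one. This is impossible. Hence $H^0(M+\iota c)=H^0(M)$, and so $H^0(M-c+\iota c)=H^0(M-c)$.

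(ii) Choose $F$ with $h^0(Q+F)$ minimal. By (i), all sections of $Q+F$ vanish at all points of $F$.
\end{proof}

The liftings of the members of a linear system $|E|$ of degree $e$ form a closed subset $\Lambda\subset\tD^{(e)}$. These are the special subvarieties of Welters and Beauville, see \cite{b2}. The map $\Lambda\ra|E|$ is finite and flat, so every component of $\Lambda$ dominates $|E|$. We need a variant of the usual monodromy argument \cite[Chapter III, \S1]{acgh}.

\begin{lem}\label{l:mon}
Let $|E|$ be base point free of dimension at least $2$, and suppose that it maps $D$ birationally onto its image.
\begin{enumerate}
\item[(i)] Two liftings of a general member which differ at an even number of points lie in the same irreducible component of $\Lambda$.
\item[(ii)] If $|E|$ is very ample and $\rho$ is ramified, then $\Lambda$ is irreducible.
\end{enumerate}
\end{lem}

\begin{proof}
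Consider the monodromy action on $\rho^{-1}(E)$ as $E$ varies among the general members. The triples $(c,c',E)$ such that $\rho(c),\rho(c')$ are distinct points of $E$ form an open subset of a projective bundle over an open subset of $\tD\times\tD$. So the monodromy group is transitive on such pairs $(c,c')$.

A loop around a general tangent hyperplane acts as $(c\ c')(\iota c\ \iota c')$ for some pair. By transitivity the group contains this element for every pair. Its product with $(c\ \iota c')(\iota c\ c')$ is $(c\ \iota c)(c'\ \iota c')$, which proves (i).

In case (ii), a general member through a given branch point is reduced and contains no other branch point. A loop around it acts as a single transposition $(c\ \iota c)$. So the monodromy is transitive on all liftings.
\end{proof}

\section{The singularities of the theta divisor}

Fix a regular tower. We write $P$ for $P(\pi)=P(f)$, identified by Proposition \ref{p:iso}. It contains the two irreducible surfaces
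$$
S_1=\{y+y'-f^*T: y,y'\in Y\},\qquad S_2=\{c-\iota c+c'-\iota c': c,c'\in\tC\}.
$$
By \eqref{e:iso}, $S_1$ is also the set of classes $y-\iota y+y'-\iota y'$ on $Y$.

Let $\nu:\tC\ra\tC'$ be the normalization. Then $\nu^*:P(f')\ra P(f)$ is an isomorphism of ppav (\cite[Section 3]{b}, see also \cite[Lemma 4.2]{lo}). Hence $L\mapsto M=\nu^*L-q_1-q_2$ identifies $P^+(f')$ with $\Nm^{-1}(K_C)\subset\Pic(\tC)$. The space $H^0(M)$ consists of the sections of $L$ vanishing at the node, and $h^0(L)$ is even. So the theta divisor becomes
$$
\Xi=\{M\in \Nm^{-1}(K_C): h^0(M)>0\}.
$$
We identify $\Nm^{-1}(K_C)$ with $P^+(\pi)$ by the unique isomorphism of $P$-torsors which matches the theta divisors. A point can thus be viewed as a line bundle $M$ on $\tC$ or as a line bundle $L$ on $Y$. Define
\begin{align*}
W&=\{M: h^0(M-f^*T)>0\},\\
W'&=\{L: h^0(L-\pi^*N)>0\},\\
\cE&=\{L: s/s'\in\CC(X)\setminus\CC\ \text{ for some } s,s'\in H^0(L)\}.
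\end{align*}
The points of $\cE$ are Mumford's exceptional singularities for $\pi$. Clearly $W'\subset\cE$.

\begin{prop}\label{p:stable}
We have $W'\subset\Sigma(\pi)=W$.
\end{prop}

\begin{proof}
For $L\in W'$ the number $h^0(L)$ is even and at least $h^0(2B)\ge3$. This gives the inclusion.

Next, $L\in\Sigma(\pi)$ if and only if $L+S_1\subset\Xi$. One direction is \eqref{e:welters}. For the other, note that $0\in S_1$, and that if $h^0(L)=2$, two applications of Lemma \ref{l:dual}(i) give a point of $L+S_1$ with $h^0=0$.

On $\tC$ the condition $M+S_1\subset\Xi$ says that $h^0(M-f^*T+y+y')>0$ for all $y,y'\in Y$. Apply Lemma \ref{l:dual}(ii) to $Q=M-f^*T$, with $E$ the sum of two general fibres of $h$. It shows that the condition is equivalent to $h^0(M-f^*T)>0$.
\end{proof}

\begin{prop}\label{p:W}
The set $W$ has dimension $g-5$ for $g\ge6$, and it is irreducible for $g\ge9$.
\end{prop}

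\begin{proof}
Let $\Delta$ be an effective divisor of degree $e\le2$ on $C$. We claim that $h^0(2T+\Delta)=3$ if $g>4+2e$. Represent $T$ by the polar divisor of $t$. The functions of $\CC(t)$ in $H^0(2T+\Delta)$ are spanned by $1,t,t^2$, since $\Delta$ contains no fibre. If $u$ is any other element, the functions $t^iu^j$ with $0\le j\le2$ and $0\le i\le l-2j$ are linearly independent in $H^0(lT+2\Delta)$. For large $l$ this gives $3l-3\le 3l+2e+1-g$, which proves the claim.

By Riemann--Roch, $|K_C-2T|$ has dimension $g-5$. It is base point free for $g\ge7$ and very ample for $g\ge9$. The set $W$ is the image of its variety of liftings under $F\mapsto f^*T+F$. So $\dim W\le g-5$, and $W$ is irreducible for $g\ge9$ by Lemma \ref{l:mon}(ii).

If $|K_C-2T|$ is base point free, Lemma \ref{l:dual}(ii) gives a lifting $F$ with $h^0(f^*T+F)=h^0(f^*T)$. Then $h^0(F)=1$, so $F$ is the only point in its fibre and $\dim W=g-5$. Otherwise $g=6$, and the moving part of $|K_C-2T|$ is the unique $g^1_3$. Then $W$ contains a translate of the image of $Y$ and has dimension $1$.
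\end{proof}

\begin{prop}\label{p:exc}
We have $\dim(\cE\setminus W')\le (g-2)/3$.
\end{prop}

\begin{proof}
Let $L\in\cE\setminus W'$, and let $u=s/s'\in\CC(X)$ be as in the definition of $\cE$. Put $R=u^*\cO(1)$ and $d=\deg R$. Then $L=\pi^*R+F$, where $F$ is a lifting of a member of $|K_X-2R|$. Let $n$ be the dimension of this system, and let $\delta$ be the dimension of the set of all $R$ which arise with given $d$ and $n$. It suffices to show that $3(\delta+n)\le g-2$.

Since $L\notin W'$ we have $u\notin\CC(t)$. As $k$ is primitive, $1,u,u^2$ are linearly independent over $\CC(t)$. Write $u=\sigma_1/\sigma_2$ with $\sigma_i\in H^0(R)$. For every non-zero $\varepsilon\in H^0(K_X-2R)$ we have
\begin{equation}\label{e:trace}
\tr_k(\varepsilon\sigma_i\sigma_j)=0\qquad(i,j=1,2),
\end{equation}
because these traces are holomorphic differentials on $\PP^1$. The trace pairing is non-degenerate and $[\CC(X):\CC(t)]=4$. So the three conditions \eqref{e:trace} determine $\varepsilon$ up to a factor in $\CC(t)$. It follows that
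$$
|K_X-2R|=E_0+k^*|\cO(n)|,\qquad \deg E_0=2g-2d-4n,
$$
where $E_0$ is the fixed part.

Multiplication by $\varepsilon$ and duality for $k$ give a symmetric map
$$
k_*R\ra k_*(K_X-R)=(k_*R)^\vee\otimes K_{\PP^1},
$$
whose determinant has divisor $k_*\divi(\varepsilon)$. Over $\CC(t)$ it is a non-degenerate quadratic form in four variables, and by \eqref{e:trace} it has an isotropic plane. So it is hyperbolic and its determinant is a square. Hence $k_*E_0$ is twice a divisor of degree $g-d-2n$ on $\PP^1$. This divisor determines $E_0$, and therefore $R$, up to finitely many choices. Thus
\begin{equation}\label{e:d1}
\delta\le g-d-2n .
\end{equation}

On the other hand, the tangent space at $u$ to the space of maps $X\ra\PP^1$ is $H^0(2R)$, which has dimension $2d-g+n+1$. Composing $u$ with an automorphism of $\PP^1$ does not change $R$. So
\begin{equation}\label{e:d2}
\delta\le 2d-g+n-2 .
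\end{equation}
Adding twice \eqref{e:d1} to \eqref{e:d2} gives $3\delta\le g-2-3n$.
\end{proof}

\begin{prop}\label{p:sing}
We have $\Sing\Xi=W\cup\cE$. Every point of $W\setminus\cE$ has rank at least $5$.
\end{prop}

\begin{proof}
For $L\in\Xi$ consider the map
$$
\beta:\textstyle\bigwedge^2H^0(L)\ra T_0^*P,\qquad s\wedge s'\mapsto s\,\iota^*s'-s'\,\iota^*s .
$$
Its kernel contains a non-zero decomposable vector if and only if $L\in\cE$. Let $s_1,\dots,s_{2m}$ be a basis of $H^0(L)$. By \cite[Section 6]{m2} (see also \cite{sv}), a local equation of $\Xi$ has order at least $m$ at $L$, and its term of degree $m$ is $\Pf(\beta(s_i\wedge s_j))$. So a point with $h^0(L)=2$ is singular if and only if it lies in $\cE$. With Proposition \ref{p:stable} this gives the first assertion.

Let $L\in W\setminus\cE$ and write $\psi_*L=\bigoplus_{i=1}^4\cO(e_i)$. We have $K_Y-L=\iota^*L$, and $\iota$ covers an automorphism of $O$. By duality the numbers $-2-e_i$ are a permutation of the $e_i$, so at most two of the $e_i$ are non-negative. Since $L\notin W'$ and $\pi^*N=2B$, all $e_i$ are at most $1$. Hence $h^0(L)=4$.

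The decomposable vectors of $\bigwedge^2H^0(L)$ are the isotropic vectors of the Pfaffian form. So $\ker\beta$ is zero or a non-isotropic line. Its annihilator in the dual space is therefore non-degenerate of dimension at least $5$. The quadratic term of the equation of $\Xi$ is the pull-back of the Pfaffian by the transpose of $\beta$, whose image is this annihilator.
\end{proof}

Propositions \ref{p:stable}--\ref{p:sing} give part (b) of Theorem \ref{main}.

\begin{cor}\label{c:dim}
If $g\ge6$, then $\dim\Sing\Xi=g-5$.
\end{cor}

It remains to describe $W'$.

\begin{prop}\label{p:Wprime}
Let $g\ge9$. Then $h^0(2N)=3$, and the general member of $|K_X-2N|$ is reduced. Moreover $W'=V\cup\iota^*V$, where $V$ is closed and irreducible of dimension at most $g-6$.
\end{prop}

\begin{proof}
Let $\Delta$ be an effective divisor of degree $0$ or $2$ on $X$. If $h^0(2N+\Delta)>3$, then $H^0(2N+\Delta)$ contains $1$, $t$ and a function outside $\CC(t)$. Since $k$ is primitive, $|2N+\Delta|$ then defines a birational map. By Castelnuovo's bound \cite[Chapter III, \S2]{acgh}, a non-degenerate curve of degree at most $8$ in $\PP^3$, or of degree at most $10$ in $\PP^4$, has genus at most $9$. As $g(X)\ge10$, we get $h^0(2N)=3$, and $h^0(2N+\Delta)\le4$ for $\deg\Delta=2$.

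By Riemann--Roch, $|K_X-2N|$ has dimension $n=g-6\ge3$ and degree $2n+4$, and its fixed part has degree at most $1$. In particular its general member is reduced.

Suppose that the moving part maps $X$ with degree $m\ge2$ onto a curve in $\PP^n$. The degree of this curve lies between $n$ and $(2n+4)/m$, so $m\le3$. If $m=3$, the curve has degree $n$ and is rational. If $m=2$, it has degree at most $n+2$ and hence genus at most $2$. Both cases contradict \eqref{e:cs}. So Lemma \ref{l:mon}(i) applies to the moving part.

The set $W'$ consists of the bundles $\pi^*N+F$ in $P^+(\pi)$ with $F$ a lifting of a member of $|K_X-2N|$. By (B2), changing $F$ at one point exchanges $P^+(\pi)$ and $P^-(\pi)$. If there is no base point, Lemma \ref{l:mon}(i) shows that $W'$ is irreducible. If there is a base point $\pi(y)$, it shows that the liftings $F=y+F_0$ give an irreducible subset $V$ of $W'$. The liftings $F=\iota y+F_0$ then give $\iota^*V$.
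\end{proof}

\section{Proof of the main theorem for $g\ge9$}

We keep the notation of Section 5 and assume that $g\ge9$.

\begin{prop}\label{p:dual}
If $a\in P$ satisfies $W'+a\subset\Xi$, then $a\in S_1\cup S_2$.
\end{prop}

\begin{proof}
View $a$ as a line bundle on $Y$ and put $Q=\pi^*N+a$. Let $F$ be any lifting of a reduced divisor $E\in|K_X-2N|$. If $\pi^*N+F\in P^+(\pi)$, then $h^0(Q+F)>0$ by assumption. Otherwise $h^0(Q+F)$ is odd, so again it is positive. Lemma \ref{l:dual}(ii) shows that $Q$ is effective. We have $\Nm Q=2N$, and every member of $|2N|$ is a sum of two fibres of $k$ by Proposition \ref{p:Wprime}. Hence $Q=F_1+F_2$, where each $F_i$ is a lifting of a fibre of $k$.

Every fibre of $k$ has a lifting which is a fibre of $\psi$. So $F_i=H+\iota H'$, where $H,H'$ are effective and $H+H'$ is a fibre of $\psi$. Since $\iota H+\iota H'$ is a fibre of $\psi$ as well,
$$
F_i\sim B+H-\iota H\sim B+\iota H'-H' .
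$$
One of $H$ and $\iota H'$ has degree at most $2$; call it $H_i$. Then
$$
a=(H_1-\iota H_1)+(H_2-\iota H_2),
$$
and $\deg H_1+\deg H_2$ is even by (B2). If both degrees are $1$, then $a\in S_1$.

Otherwise both degrees are $0$ or $2$. Let $y,y'$ be distinct points in a general fibre of $\psi$. They are vertices of the same tetrahedron, so $y=c_1+c_2+c_3$ and $y'=c_1+\iota c_2+\iota c_3$. By \eqref{e:iso}, the class $y+y'-\iota y-\iota y'$ corresponds to $c_1-\iota c_1$. By continuity, $H_i-\iota H_i$ lies on the curve $\{c-\iota c: c\in\tC\}$ whenever $\deg H_i=2$. This curve also contains $0=q_1-\iota q_1$. Hence $a\in S_2$.
\end{proof}

The next lemma is a classical argument on translation surfaces.

\begin{lem}\label{l:transl}
Let $\Gamma,Z_1,Z_2$ be irreducible curves in an abelian variety of dimension at least $4$ which is generated by $\Gamma-\Gamma$. If $Z_1+Z_2$ is a translate of $\Gamma+\Gamma$, then $Z_1$ is a translate of $\Gamma$.
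\end{lem}

\begin{proof}
Over a general point of the surface both addition maps are local isomorphisms. Lifting local parametrizations of the curves to the universal cover, we get an identity
$$
z_1(x)+z_2(y)=\gamma(v)+\gamma(w)+\text{const},
$$
where $(x,y)\mapsto(v,w)$ is a local isomorphism. Applying $\partial_x\partial_y$ gives
$$
0=v_xv_y\,\gamma''(v)+v_{xy}\,\gamma'(v)+w_xw_y\,\gamma''(w)+w_{xy}\,\gamma'(w).
$$
The Gauss image of $\Gamma$ is a non-degenerate curve in a projective space of dimension at least $3$, so two general tangent lines to it are disjoint. This means that the four vectors on the right are linearly independent. Hence $v_xv_y=w_xw_y=0$. After exchanging $v$ and $w$ if necessary, $v$ depends only on $x$ and $w$ only on $y$. Then $z_1(x)-\gamma(v(x))$ is constant.
\end{proof}

\begin{thm}\label{t:fibre}
Let $g\ge9$. If $\rho:\tD\ra D$ is an allowable cover with $P(\rho)\simeq P$ as ppav, then $\rho$ is isomorphic to $\pi$ or to $f'$.
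\end{thm}

\begin{proof}
By Corollary \ref{c:dim} and (B1), $\rho$ is of type $(*)$. Identify $P(\rho)$ with $P$, and $P^+(\rho)$ with $P^+(\pi)$ so that the theta divisors agree. For both covers $\iota^*$ is the unique map of the form $x\mapsto \text{const}-x$ which preserves $\Xi$. So the two involutions $\iota^*$ agree.

\medskip
{\bf Step 1}: {\it $\Sigma(\rho)$ contains $W'$.}

By Lemma \ref{l:exist}, $\Sigma(\rho)$ has an irreducible component $\Sigma_0$ of dimension at least $g-6$. It lies in $\Sing\Xi=W\cup\cE$.

If $\Sigma_0\subset W'$, then $\Sigma_0$ equals $V$ or $\iota^*V$ by Proposition \ref{p:Wprime}. Since $\Sigma(\rho)$ is invariant under $\iota^*$, it contains $W'$.

Suppose that $\Sigma_0\not\subset W'$. For $g\ge9$ we have $g-6>(g-2)/3$. So by Proposition \ref{p:exc} a general point $L$ of $\Sigma_0$ lies in $W\setminus\cE$, and by Proposition \ref{p:sing} it has rank at least $5$. Lemma \ref{l:rank} shows that $\Sigma(\rho)$ contains a neighbourhood of $L$ in $W$. Since $W$ is irreducible, $\Sigma(\rho)\supset W\supset W'$.

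\medskip
{\bf Step 2}: {\it Some normalized component of $\tD$ is isomorphic to $Y$ or to $\tC$, compatibly with the involutions.}

Let $\tD_i$ be the normalizations of the components of $\tD$. The map $p\mapsto p-\iota p$ extends to a morphism $\alpha_i$ from $\tD_i$ to a translate of $P$. Let $Z_i$ be its image. By \eqref{e:welters}, Step 1 and Proposition \ref{p:dual},
$$
Z_i+Z_j\subset S_1\cup S_2\qquad\text{for all } i,j.
$$
Some $Z_i+Z_j$ is a surface, where $i=j$ is allowed. Otherwise all the $Z_i$ which are curves would be translates of a single elliptic curve, contradicting (B3). This surface equals $S_1$ or $S_2$.

Up to translation, $S_1$ and $S_2$ are of the form $\Gamma+\Gamma$, where $\Gamma$ is the image of the Abel--Prym map $p\mapsto p-\iota p$ of $Y$ and of $\tC$ respectively. Since $X$ and $C$ are not hyperelliptic, neither are $Y$ and $\tC$. So these Abel--Prym maps are birational onto their images. By Lemma \ref{l:transl}, $\alpha_i$ factors up to translation as a surjective morphism
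$$
\varphi:\tD_i\ra Y\qquad\text{or}\qquad\varphi:\tD_i\ra\tC
$$
followed by the Abel--Prym map. The genus of $\tD_i$ is at most $2g+1$, while that of the target is at least $2g$. By the Hurwitz formula $\varphi$ is an isomorphism.

On each of the curves $\tD_i$, $Y$ and $\tC$, the differentials pulled back from $P$ are exactly the anti-invariant ones; for $\tD_i$ this follows from (B3). So $\varphi$ matches the spaces of anti-invariant differentials. It then also matches their orthogonal complements, the invariant differentials. An automorphism of a curve of genus at least $2$ is determined by its action on differentials. Hence $\varphi$ commutes with the involutions.

\medskip
{\bf Step 3}: {\it Conclusion.}

Recall that $\tD$ is stable of arithmetic genus $2g+1$. If $\tD_i\simeq Y$, this component already has genus $2g+1$. So $\tD=Y$ and $\rho\simeq\pi$.

If $\tD_i\simeq\tC$, the component has genus $2g$. By condition $(*)$ it carries exactly two branches of nodes, at the fixed points $q_1$ and $q_2$. Suppose there are other components. The rest of $\tD$ is then either one connected curve attached at both points, or two connected curves attached at one point each. By stability each of these curves has positive arithmetic genus. In both cases $p_a(\tD)\ge2g+2$, a contradiction. So $\tD=\tC/(q_1\sim q_2)$ and $\rho\simeq f'$.
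\end{proof}

Both $\pi$ and $f'$ have Prym variety $P$, so this proves part (c) of Theorem \ref{main}.

\section{The case $g=8$}

\begin{thm}\label{t:eight}
There is a regular tower with $g=8$ such that $P(f)$ is the Prym variety of an \'etale double cover of a smooth curve not isomorphic to $X$.
\end{thm}

\begin{proof}
Let $x=(x_0:x_1)$ and $u$ be homogeneous coordinates on the factors of $\PP^1\times\PP^1$. Let $X$ be the curve of bidegree $(4,4)$ with equation
$$
x_0^4\,a(u)^2+x_0x_1\,c(x,u)+x_1^4\,b(u)^2=0,
$$
where $a,b$ are general quadratic forms and $c$ is a general form of bidegree $(2,4)$. By Bertini's theorem $X$ is smooth, of genus $9$. Its canonical bundle is $\cO_X(2,2)$. So $X$ is not hyperelliptic, and its only pencils of degree $4$ are given by the projections $k$ and $k'$ to the $x$-line and the $u$-line.

The fibres of $k$ over $0$ and $\infty$ are even. For any other fibre of $k$, and for any fibre of $k'$, having at most two distinct points is a condition of codimension $2$ on $(a,b,c)$. So $k$ has exactly two even fibres, and $k'$ is simply branched over $24$ points. By Theorem \ref{t:bij}, $(X,k)$ comes from a regular tower with $g=8$. Let $\pi:Y\ra X$ be the associated \'etale cover.

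We claim that no non-trivial automorphism of $\PP^1$ preserves the branch locus of $k'$. There are $21$ parameters $(a,b,c)$. The isomorphism class of $(X,k')$ determines the equation up to scalars, automorphisms of the $u$-line, and automorphisms of the $x$-line preserving $\{0,\infty\}$. So the pairs $(X,k')$ have $21-5=16$ moduli, and by Riemann's existence theorem so do their branch loci. On the other hand, a set of $24$ points invariant under $z\mapsto\zeta z$, with $\zeta$ of prime order, contains at most $12$ free orbits. Such sets have at most $11$ moduli, which proves the claim.

Now apply Donagi's tetragonal construction (\cite[Section 2]{d}, \cite[Section 12.8]{bl}) to $\pi$ and $k'$. It gives an \'etale double cover $\pi_1:Y_1\ra X_1$ of smooth curves with $P(\pi_1)\simeq P(\pi)$, and a map $k_1:X_1\ra\PP^1$ of degree $4$, simply branched over the same points as $k'$.

Suppose that $X_1\simeq X$. Since $k$ is not simply branched, the pencil of $k_1$ corresponds to that of $k'$. By the claim, the isomorphism is then an isomorphism over $\PP^1$. But the monodromy group of $k'\circ\pi$ is the Weyl group $W(D_4)$, see \cite[Section 2]{kl}. An element changing two signs acts trivially on the fibre of $k'$ and non-trivially on the fibre of $k_1$. This is a contradiction.
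\end{proof}

\begin{rem}
The towers of Theorem \ref{t:eight} have $16$ moduli, while $\cR b^{tr}_{8,reg}$ has dimension $19$. We do not know whether the conclusion of Theorem \ref{t:fibre} holds for a \emph{general} regular tower when $6\le g\le8$. Nor have we treated the towers with a fibre $p_i+2r$, for which $\pi$ is no longer \'etale.
\end{rem}

\end{document}
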